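\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bfe{{\mathbf e}}
\def\bfh{{\mathbf h}}
\def\bfi{{\mathbf i}}
\def\dbN{{\mathbb N}}
\def\dbR{{\mathbb R}}
\def\grB{{\mathfrak B}}
\def\grC{{\mathfrak C}}
\def\alp{{\alpha}} \def\bfalp{{\boldsymbol \alpha}}
\def\bet{{\beta}}
\def\del{{\delta}}
\def\sig{{\sigma}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Perturbed Weyl sums]{Perturbed Weyl sums via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Let $f_k(\bfalp;X)=\sum_{x\le X}e(\alp_1x+\ldots +\alp_kx^k)$. A theorem
of Wooley converts mean value estimates for this sum into bounds that are uniform in some of
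the coefficients and valid for almost all values of the others. We prove this theorem, with a
slightly better exponent, by means of Cauchy's inequality, Parseval's identity and the termwise
integration of one series. A short supplementary argument sharpens the exponent further, and
applies also to the distribution of polynomials modulo one.
\end{abstract}
\maketitle

\section{Introduction} To each $\bfalp\in \dbR^k$ there is attached the Weyl sum
\begin{equation}\label{1.1}
f_k(\bfalp;X)=\sum_{1\le x\le X}e(\alp_1x+\ldots +\alp_kx^k),
\end{equation}
in which $e(z)$ stands for $e^{2\pi iz}$. When $k$ is large, the estimates for individual sums
that descend from the work of Weyl \cite{Wey1916} save only a small power of $X$. Flaminio
and Forni \cite{FF2014} found that more can be said when some of the coefficients are allowed
to avoid a null set. Wooley \cite{Woo2016a} then showed that one may come close to
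square-root cancellation in this way, uniformly in the remaining coefficients. Our purpose is to
give a short and elementary proof of Wooley's theorem.\par

Some notation is needed for its statement. Fix an integer $k\ge 3$ and a real number $u$ with
$1\le u\le \tfrac{1}{2}k(k+1)$. As in \cite{Woo2016a}, the hypothesis ${\rm MC}_k(u)$ is
that the main conjecture in Vinogradov's mean value theorem holds for the moments of order
$2s$ with $1\le s\le u$. We use only the case $s=u$, which states that for every $\eps>0$ one
has
\begin{equation}\label{1.2}
\int_{[0,1)^k}|f_k(\bfalp;X)|^{2u}\d\bfalp \ll X^{u+\eps}.
\end{equation}
Fix also $t\ge 1$ and indices $1\le i_1<\ldots <i_t\le k$, and put
$$\sig=i_1+\ldots +i_t.$$
We split $\bfalp$ into the $t$-tuple $\bfalp^*=(\alp_{i_1},\ldots ,\alp_{i_t})$ and the
$(k-t)$-tuple $\bfalp^\dagger$ formed from its other coordinates.

\begin{theorem}\label{theorem1.1} Assume ${\rm MC}_k(u)$, and put
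\begin{equation}\label{1.3}
\del=\frac{t+1+2\sig}{4u+2t+2}\quad \text{and}\quad \del_0=\frac{1+2\sig}{4u+2}.
\end{equation}
Then a set $\grB\subseteq [0,1)^{k-t}$ of full measure has the following property. If
$\bfalp^\dagger\in \grB$ and $\eps>0$, and the real number $X$ is large enough in terms of
$\bfalp^\dagger$ and $\eps$, then
\begin{equation}\label{1.4}
\sup_{\bfalp^*\in [0,1)^t}|f_k(\bfalp;X)|\le X^{1/2+\del+\eps}.
\end{equation}
The same is true with $\del_0$ in place of $\del$.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{Woo2016a}. The second is stronger whenever the first
is non-trivial. The estimate (\ref{1.2}) is now known for all $u\le \tfrac{1}{2}k(k+1)$, by
work of Wooley \cite{Woo2016b} when $k=3$, and of Bourgain, Demeter and Guth
\cite{BDG2016} when $k\ge 4$. We appeal to this fact only in the two corollaries, the first of
which contains \cite[Corollary 1.2]{Woo2016a}.

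\begin{corollary}\label{corollary1.2} For almost every
$(\alp_2,\ldots ,\alp_{k-1})\in [0,1)^{k-2}$, the bound
$$\sup_{(\alp_1,\alp_k)\in [0,1)^2}|f_k(\bfalp;X)|\le X^{1/2+2/(2k-1)}$$
holds for all large enough $X$.
\end{corollary}

A proof of Theorem \ref{theorem1.1} must achieve uniformity both in $\bfalp^*$ and in $X$.
For the former, Wooley bounds the derivatives of $f_k$, covers $[0,1)^t$ by small boxes, and
estimates the measure of a set of large values box by box. For the latter, he applies the
Borel-Cantelli lemma along a sequence of lengths whose spacing is matched to the bound sought.
Chen and Shparlinski \cite{CS2021a}, working with $u=\tfrac{1}{2}k(k+1)$ and with more
general sums, retain the boxes but reduce to dyadic lengths by completion. Their Theorem 2.1
has $(t+2\sig)/(4u+2t)$ in place of $\del$, a quantity no smaller than $\del_0$. When
$i_1=1$, their Theorem 2.3 reaches $\sig/(2u)$ through a further iterative argument.\par

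The moments of the supremum in (\ref{1.4}), for a fixed length $X$, are studied in
\cite{BCS2024, CS2021b}, and in the recent paper of Chen, Miao, Yuan and Zhao
\cite{CMYZ2026}. The last of these is the closest to ours, for it already dispenses with boxes.
Its Theorem 1.2, obtained with a product of Dirichlet kernels, contains the case
$u=\tfrac{1}{2}k(k+1)$ of Lemma \ref{lemma2.1} below. Moyua and Vega \cite{MV2008} had
earlier passed from mean values to maximal estimates for quadratic sums. An estimate for fixed
length leaves the uniformity in $X$ to be dealt with. Indeed, a union bound over all lengths
yields only $(\sig+1)/(2u)$ in place of $\del$, and this falls short of (\ref{1.4}) when $t=1$,
for example.\par

Our proof rests on two counts. First, a fixed power of $f_k(\bfalp;X)$ has only $O(X^\sig)$
frequencies in the variables $\bfalp^*$, so that Cauchy's inequality bounds its supremum in
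terms of its mean square. This is a classical way of proving Nikol'skii's inequality (see
\cite{NW1978, Nik1951}), and we claim no novelty for it. Second, a sum of size $T$ has at least
$T/2$ partial sums of size at least $T/2$. The convergence of one series, taken over all lengths,
therefore bounds every sum individually. The slow variation in $X$ behind this observation is
exploited also in \cite{Woo2016a}, and the use of such a series is in the spirit of Davenport,
Erd\H os and LeVeque \cite{DEL1963}. Our point is that these two counts suffice. One needs
no derivatives, boxes or level sets, no kernel estimates or completion, and no subsequence of
lengths.\par

If one does admit completion, and performs it in one of the coordinates of $\bfalp^*$, then a
little more work gives a better exponent, and gives it for the discrepancy as well. Let
$D(\bfalp;N)$ be the supremum, over $0\le a<b\le 1$, of $|Z-(b-a)N|$, where $Z$ counts the
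integers $1\le x\le N$ for which $\alp_1x+\ldots +\alp_kx^k$ lies in $[a,b]$ modulo $1$.

\begin{theorem}\label{theorem1.3} Assume ${\rm MC}_k(u)$. Then a set
$\grC\subseteq [0,1)^{k-t}$ of full measure has the following property. If
$\bfalp^\dagger\in \grC$ and $\eps>0$, and $N\in \dbN$ is large enough in terms of
$\bfalp^\dagger$ and $\eps$, then
$$\sup_{\bfalp^*\in [0,1)^t}\bigl( |f_k(\bfalp;N)|+D(\bfalp;N)\bigr)
\le N^{1/2+\sig/(2u)+\eps}.$$
\end{theorem}

\begin{corollary}\label{corollary1.4} For almost every
$(\alp_1,\ldots ,\alp_{k-1})\in [0,1)^{k-1}$, and each $\eps>0$, the bound
$$\sup_{\alp_k\in [0,1)}D(\bfalp;N)\le N^{1/2+1/(k+1)+\eps}$$
holds for all large enough $N\in \dbN$.
\end{corollary}

For the sums (\ref{1.1}), Theorem \ref{theorem1.3} recovers \cite[Theorem 2.3]{CS2021a}
without iteration, and removes the condition $i_1=1$. For the discrepancy, the place of
$\sig/(2u)$ is taken by $(t+2+2\sig)/(4u+2t+4)$ in \cite[Theorem 1.4]{Woo2016a}, and by
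$\del$ in \cite[\S2.3]{CS2021a}. Both quantities exceed $\sig/(2u)$ in the non-trivial range
$\sig<u$.\par

Theorem \ref{theorem1.1} is proved in full in \S2, and Theorem \ref{theorem1.3} in \S3. All
implicit constants and thresholds may depend on $k$, $u$, $\bfi$ and $\eps$. When $t=k$, we
regard $[0,1)^{k-t}$ as a single point of measure $1$. The integer part of $\theta$ is written
$[\theta]$.

\section{Suprema of Weyl sums} In this section we establish Theorem \ref{theorem1.1} and
Corollary \ref{corollary1.2}. For $n\in \dbN$, put
$$F_n=F_n(\bfalp^\dagger)=\sup_{\bfalp^*\in [0,1)^t}|f_k(\bfalp;n)|.$$
Since $f_k(\bfalp;n)$ is uniformly continuous in $\bfalp$, the function $F_n$ is continuous,
and it has period $1$ in each variable. We first count frequencies.

\begin{lemma}\label{lemma2.1} Assume ${\rm MC}_k(u)$. Then for each $\eps>0$ and
$n\in \dbN$, one has
$$\int_{[0,1)^{k-t}}F_n^{2u}\d\bfalp^\dagger \ll n^{u+\sig+\eps}.$$
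\end{lemma}

\begin{proof} Fix $\bfalp^\dagger$, and let $m$ be the least integer with $m\ge u$. On
multiplying out, and collecting terms according to the values of the sums
$h_l=x_1^{i_l}+\ldots +x_m^{i_l}$, we obtain
$$f_k(\bfalp;n)^m=\sum_\bfh c(\bfh)e(\bfh\cdot \bfalp^*).$$
Here the coefficients $c(\bfh)$ are independent of $\bfalp^*$, and $\bfh$ runs over the
$m^tn^\sig$ integral $t$-tuples with $1\le h_l\le mn^{i_l}$ $(1\le l\le t)$. By Cauchy's
inequality and Parseval's identity,
$$F_n^{2m}\le m^tn^\sig\sum_\bfh |c(\bfh)|^2
=m^tn^\sig \int_{[0,1)^t}|f_k(\bfalp;n)|^{2m}\d\bfalp^*.$$
When $F_n>0$, we bound the integrand by $F_n^{2m-2u}|f_k(\bfalp;n)|^{2u}$ and cancel, to
get
$$F_n^{2u}\le m^tn^\sig \int_{[0,1)^t}|f_k(\bfalp;n)|^{2u}\d\bfalp^*.$$
This inequality is trivial when $F_n=0$. Now integrate over $\bfalp^\dagger$ and apply
(\ref{1.2}).
\end{proof}

Next we count partial sums.

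\begin{lemma}\label{lemma2.2} For every $\bfalp^\dagger$ and every $N\in \dbN$, one has
$$\left( \tfrac{1}{2}F_N\right)^{2u+1}\le \sum_{n=1}^NF_n^{2u}.$$
\end{lemma}

\begin{proof} There are more than $\tfrac{1}{2}F_N$ integers $j$ with
$0\le j\le \tfrac{1}{2}F_N$, and each is smaller than $N$, since $F_N\le N$. Deleting the last
$j$ terms of $f_k(\bfalp;N)$ alters this sum by at most $j$. Hence, for each such $j$, one has
$F_{N-j}\ge F_N-j\ge \tfrac{1}{2}F_N$.
\end{proof}

We can now prove Theorem \ref{theorem1.1}. For $\eps>0$, define
$$S_\eps(\bfalp^\dagger)=\sum_{n=1}^\infty
\frac{F_n(\bfalp^\dagger)^{2u}}{n^{u+\sig+1+\eps}}.$$
The terms are non-negative, so we may integrate termwise. Lemma \ref{lemma2.1}, applied with
$\eps/2$, gives
$$\int_{[0,1)^{k-t}}S_\eps(\bfalp^\dagger)\d\bfalp^\dagger
\ll \sum_{n=1}^\infty n^{-1-\eps/2}<\infty .$$
Thus the set $\grB$ on which $S_1,S_{1/2},S_{1/3},\ldots$ are all finite has full measure. By
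monotonicity in $\eps$, every $S_\eps$ is finite on $\grB$. When $\bfalp^\dagger\in \grB$ and
$X\ge 1$, Lemma \ref{lemma2.2} shows that
$$\left( \tfrac{1}{2}F_{[X]}\right)^{2u+1}\le \sum_{1\le n\le X}F_n^{2u}
\le S_\eps(\bfalp^\dagger)X^{u+\sig+1+\eps}.$$
Since $(u+\sig+1)/(2u+1)=\tfrac{1}{2}+\del_0$ and $2u+1\ge 3$, it follows that
$$\sup_{\bfalp^*\in [0,1)^t}|f_k(\bfalp;X)|=F_{[X]}
\le 2S_\eps(\bfalp^\dagger)^{1/(2u+1)}X^{1/2+\del_0+\eps/3}.$$
The right hand side is at most $X^{1/2+\del_0+\eps}$ once $X$ is large, and this proves the
second assertion of the theorem. For the first, observe from (\ref{1.3}) that
$$\tfrac{1}{2}+\del_0=1-\frac{u-\sig}{2u+1}\quad \text{and}\quad
\tfrac{1}{2}+\del=1-\frac{u-\sig}{2u+t+1}.$$
If $\sig<u$, then $\del_0<\del$, and (\ref{1.4}) follows from what we have just shown. If
$\sig\ge u$, then $\tfrac{1}{2}+\del\ge 1$, and (\ref{1.4}) follows from the trivial bound
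$|f_k(\bfalp;X)|\le X$. The proof of Theorem \ref{theorem1.1} is complete.\vskip.1cm

To deduce Corollary \ref{corollary1.2}, take $\bfi=(1,k)$ and $u=\tfrac{1}{2}k(k+1)$, as we
may by \cite{BDG2016, Woo2016b}. Then
$$\del_0=\frac{2k+3}{2k^2+2k+2}<\frac{2}{2k-1},$$
and it remains only to choose $\eps$ small enough in terms of $k$.

\section{Completion and equidistribution modulo one} We turn to Theorem \ref{theorem1.3}.
Here Lemma \ref{lemma2.2} is replaced by the statement that $F_n$ is almost increasing in $n$.
This comes from the familiar completion argument. In \cite{CS2021a} that argument perturbs the
linear coefficient, whereas we perturb $\alp_{i_1}$, so that $\bfalp^\dagger$ is left
undisturbed.

\begin{lemma}\label{lemma3.1} When $N$ and $M$ are natural numbers with $N\le M$, one has
$F_N\ll F_M\log (2M)$, uniformly in $\bfalp^\dagger$.
\end{lemma}

\begin{proof} Let $\bfe\in \dbR^k$ be the unit vector in the direction of $\alp_{i_1}$, and put
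$$K(\bet)=\sum_{1\le h\le N^{i_1}}e(-h\bet).$$
A natural number $x$ satisfies $x^{i_1}\le N^{i_1}$ precisely when $x\le N$. By orthogonality,
therefore,
$$f_k(\bfalp;N)=\int_{-1/2}^{1/2}f_k(\bfalp+\bet \bfe;M)K(\bet)\d\bet .$$
The first factor in the integrand has modulus at most $F_M(\bfalp^\dagger)$. The second is a
geometric sum of modulus at most $\min\{M^k,|\bet|^{-1}\}$, and the integral of this minimum
is $O(\log (2M))$.
\end{proof}

The Erd\H os-Tur\'an inequality (see \cite[Theorem 2.1]{Bak1986}) asserts, in our setting, that
for all natural numbers $N$ and $M$ one has
\begin{equation}\label{3.1}
D(\bfalp;N)\ll \frac{N}{M}+\sum_{h=1}^Mh^{-1}|f_k(h\bfalp;N)|.
\end{equation}
We are thus led to define
$$G_M(\bfalp^\dagger)=\sum_{h=1}^Mh^{-1}F_M(h\bfalp^\dagger).$$
By periodicity, one has $|f_k(h\bfalp;N)|\le F_N(h\bfalp^\dagger)$. Hence, when $N\le M$,
it follows from (\ref{3.1}) and Lemma \ref{lemma3.1} that
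\begin{equation}\label{3.2}
\sup_{\bfalp^*\in [0,1)^t}\bigl( |f_k(\bfalp;N)|+D(\bfalp;N)\bigr)
\ll 1+G_M(\bfalp^\dagger)\log (2M).
\end{equation}

We estimate $G_M$ in mean in the manner of \cite{CS2021b}. Multiplication by $h\in \dbN$
preserves Lebesgue measure modulo $1$, and so Minkowski's inequality and Lemma
\ref{lemma2.1} give
$$\int_{[0,1)^{k-t}}G_M^{2u}\d\bfalp^\dagger
\le \biggl( \sum_{h=1}^Mh^{-1}\biggr)^{2u}\int_{[0,1)^{k-t}}F_M^{2u}\d\bfalp^\dagger
\ll M^{u+\sig+\eps/2}.$$
The series
$$R_\eps(\bfalp^\dagger)=\sum_{j=0}^\infty 2^{-j(u+\sig+\eps)}G_{2^j}(\bfalp^\dagger)^{2u}$$
consequently has a finite integral. Just as in \S2, there is a set $\grC$ of full measure on which
$R_\eps$ is finite for every $\eps>0$. Given $\bfalp^\dagger\in \grC$ and $N\in \dbN$, let $M$
be the power of $2$ with $N\le M<2N$. Then
$$G_M(\bfalp^\dagger)\le R_\eps(\bfalp^\dagger)^{1/(2u)}(2N)^{1/2+\sig/(2u)+\eps/2}.$$
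We substitute this bound into (\ref{3.2}). For large $N$, the constants and the logarithm are
absorbed by a factor $N^{\eps/2}$, and Theorem \ref{theorem1.3} follows.\vskip.1cm

Corollary \ref{corollary1.4} is the case $\bfi=(k)$ and $u=\tfrac{1}{2}k(k+1)$, in which
$\sig/(2u)=1/(k+1)$.

\begin{thebibliography}{99}

\bibitem{Bak1986}
R. C. Baker, \emph{Diophantine inequalities}, London Mathematical Society Monographs, New
Series, vol. 1, Oxford University Press, Oxford, 1986.

\bibitem{BCS2024}
R. C. Baker, C. Chen and I. E. Shparlinski, \emph{Bounds on the norms of maximal operators on
Weyl sums}, J. Number Theory \textbf{256} (2024), 329--353.

\bibitem{BDG2016}
J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean
value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{CS2021a}
C. Chen and I. E. Shparlinski, \emph{New bounds of Weyl sums}, Int. Math. Res. Not. (2021),
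8451--8491; arXiv:1903.07330.

\bibitem{CS2021b}
C. Chen and I. E. Shparlinski, \emph{On a hybrid version of the Vinogradov mean value
theorem}, Acta Math. Hungar. \textbf{163} (2021), 1--17; arXiv:1910.07329.

\bibitem{CMYZ2026}
X. Chen, C. Miao, J. Yuan and T. Zhao, \emph{Improved $L^p$ maximal estimates for
higher-degree Weyl sums}, preprint (2026), arXiv:2610.23379.

\bibitem{DEL1963}
H. Davenport, P. Erd\H os and W. J. LeVeque, \emph{On Weyl's criterion for uniform
distribution}, Michigan Math. J. \textbf{10} (1963), 311--314.

\bibitem{FF2014}
L. Flaminio and G. Forni, \emph{On effective equidistribution for higher step nilflows},
arXiv:1407.3640.

\bibitem{MV2008}
A. Moyua and L. Vega, \emph{Bounds for the maximal function associated to periodic solutions
of one-dimensional dispersive equations}, Bull. London Math. Soc. \textbf{40} (2008), 117--128.

\bibitem{NW1978}
R. J. Nessel and G. Wilmes, \emph{Nikolskii-type inequalities for trigonometric polynomials and
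entire functions of exponential type}, J. Austral. Math. Soc. Ser. A \textbf{25} (1978), 7--18.

\bibitem{Nik1951}
S. M. Nikol'skii, \emph{Inequalities for entire functions of finite degree and their application in
the theory of differentiable functions of several variables}, Trudy Mat. Inst. Steklov.
\textbf{38} (1951), 244--278.

\bibitem{Wey1916}
H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. \textbf{77}
(1916), 313--352.

\bibitem{Woo2016a}
T. D. Wooley, \emph{Perturbations of Weyl sums}, Int. Math. Res. Not. (2016), 2632--2646.
Statements are cited from the version of March 2015, arXiv:1503.00294.

\bibitem{Woo2016b}
T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value
theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\end{thebibliography}

\end{document}
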